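# Adequate and computational encodings of Cumulative Type Systems in Dedukti

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felicissimo showed that every functional Pure Type System has an encoding in Dedukti that is both adequate and computational. We remove the functionality hypothesis and add subtyping. Our theorem covers all Cumulative Type Systems over a partially ordered set of sorts, with covariant products, and in particular all Pure Type Systems. The encoding is confluent on untyped terms, satisfies subject reduction, and is conservative for arbitrary Dedukti terms. No normalization hypothesis is needed. For the combination of impredicativity, cumulativity and product covariance, the best previous encoding had a restricted form of conservativity.

## 1 Introduction

A logical framework can serve as an independent proof checker only if its encodings are correct. An encoding is *sound* if it preserves typing, and *conservative* if it creates no new inhabited types. Following the Edinburgh Logical Framework [HHP93], it is *adequate* if the terms of the encoded system correspond bijectively to canonical terms of the framework. Since Dedukti has rewrite rules, one also asks that it be *computational*, so that reductions are represented by reductions.

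Cousineau and Dowek [CD07] gave a computational encoding of functional Pure Type Systems (PTSs), and Assaf [Ass15] proved it conservative without assuming termination. Felicissimo [Fel22] obtained adequacy for the same class, by giving the encoded system its own abstraction and application constants.

Functionality matters in these works because a Dedukti term has only one type up to conversion. When a source term has several types, its translation must record typing choices. Terms occur in types, so all these choices must lead to convertible results. This property is called *coherence*. It is needed both for non-functional PTSs and for Cumulative Type Systems (CTSs), which describe the universes of Coq. Rewriting the choices away carelessly destroys confluence, subject reduction or conservativity.

Assaf [Ass14] treated cumulativity by explicit lifts that commute with products. Thiré [Thi20] and Férey [Fér21] used casts to handle product covariance, leaving conservativity open. The closest work is by Felicissimo and Winterhalter [FW24]. They encode an impredicative cumulative hierarchy with covariant products, and prove confluence, soundness and a restricted form of conservativity. The recent encoding of Lean in [BV26] builds on the functional case and leaves conservativity unproved. Outside Dedukti, explicit presentations of universes are studied in [CS26, SS26].

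### Our contribution

We extend computational adequacy from functional PTSs to CTSs with arbitrary axioms, arbitrary product rules and an arbitrary partial order on sorts (Theorem 22). To our knowledge, the result is new already for non-functional PTSs and for the hierarchy of Coq.

The construction has three ingredients.

- Universes are indexed by *sets* of sorts. Different typings of a product then have a common reduct that is still well typed.
- A cast carries its source and target types separately. This makes the rules confluent even on ill-typed terms.
- Coherence is proved by induction on terms, without comparing annotations recursively. It therefore needs neither normalization nor an ordering of derivations.

Several ideas are borrowed. Dedicated abstraction and application, and the induction on $\beta$ normal forms, come from [Fel22]. The equations for lifts follow [Ass14]. Moving casts through abstractions and applications follows [Thi20, Fér21, FW24]. Stating soundness through an inverse translation, and deriving it from coherence, is the strategy of [FW24]. Sets of sorts appear in van Benthem Jutting's analysis of PTSs [Jut93], and annotated terms with equal erasures are compared in [SH12]. The confluence proof adapts superdevelopments [vR93].

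### Outline

Sections 2 and 3 recall Dedukti and CTSs, and Section 4 defines the encoding. Section 5 proves confluence and subject reduction. Section 6 proves coherence, from which Section 7 derives soundness. Section 8 proves conservativity and adequacy.

## 2 Dedukti

We use the $\lambda\Pi$-calculus modulo rewriting with constants of fixed arity, with the typing rules of [Fel22]. A declaration has the form $c[\Delta]:A$, and we write $c\ \vec t$ for $c[\vec t\,]$. Dedukti contexts are written $\Theta$. The union of $\beta$ and the rewrite rules is written $\hookrightarrow$, and the conversion it generates is $\equiv$.

As in [Sai15, FW24], left-hand sides are higher-order patterns. In a pattern $\lambda x{:}K.\,m$, the term matched by $m$ may contain $x$.

**Proposition 1 (Basic properties; see [Fel22, Sai15]).** *If $\hookrightarrow$ is confluent, typing satisfies weakening, substitution, conversion in contexts, inversion, uniqueness of types up to $\equiv$, and subject reduction for $\beta$. The type of a term is $\mathtt{KIND}$ or is well typed. Subject reduction holds for $\hookrightarrow$ if it holds for rewrite steps at the root.*

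A constant is *type-level* if its declared type ends in $\mathtt{TYPE}$.

**Theorem 2 ([Fel22, Section 3]).** *If $\hookrightarrow$ is confluent and no rule is headed by a type-level constant, then $\beta$ is strongly normalizing on well-typed terms.*

This is a special case of the criterion for arity-preserving rules. Its proof inspects only type-level rules, so matching under binders does not affect it.

## 3 Cumulative Type Systems

Fix a partially ordered set of sorts $(\mathcal S,\le)$ and arbitrary relations $\mathcal A\subseteq\mathcal S^2$ and $\mathcal R\subseteq\mathcal S^3$. Terms are the usual ones:
$$M,N,A,B::=x\mid s\mid \Pi x{:}A.B\mid\lambda x{:}A.M\mid M\,N.$$

We write $A\preceq B$ if either $A=_\beta B$, or $A=_\beta\Pi\Delta.s$ and $B=_\beta\Pi\Delta.s'$ for a possibly empty telescope $\Delta$ and sorts $s<s'$. By the Church–Rosser property, this is the usual subtyping preorder generated by conversion, $\le$ and covariance in codomains.

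We write $\Gamma\vdash A\ type$ if $\Gamma$ is well formed and $A$ is a sort or has a sort in $\Gamma$. The empty context is well formed, and so is $\Gamma,x:A$ when $\Gamma\vdash A:s$ and $x$ is fresh. In the typing rules, $\Gamma$ is well formed and $(s_1,s_2,s_3)\in\mathcal R$.

$$\frac{x:A\in\Gamma}{\Gamma\vdash x:A}\,\text{Var}\qquad
\frac{(s,s')\in\mathcal A}{\Gamma\vdash s:s'}\,\text{Sort}\qquad
\frac{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2}{\Gamma\vdash\Pi x{:}A.B:s_3}\,\text{Prod}$$

$$\frac{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x{:}A.M:\Pi x{:}A.B}\,\text{Abs}$$

$$\frac{\Gamma\vdash M:\Pi x{:}A.B\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:B\{N/x\}}\,\text{App}\qquad
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B\ type\quad A\preceq B}{\Gamma\vdash M:B}\,\text{Sub}$$

PTSs are the case in which $\le$ is equality.

**Proposition 3 (Basic properties [Bar99, Thi20]).** *Every CTS satisfies substitution, conversion in contexts and subject reduction. If $\Gamma\vdash M:A$, then $\Gamma\vdash A\ type$. If $\Pi x{:}A.B$ is typable in $\Gamma$, then the premises of Prod hold for some rule in $\mathcal R$.*

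We now enlarge the set of sorts. Order the nonempty upward-closed subsets of $\mathcal S$ by $X\le Y$ iff $X\supseteq Y$. Identify each sort $s$ with $\{s'\mid s\le s'\}$, which is an order embedding. Put
$$s^+=\{s''\mid (s,s')\in\mathcal A,\ s'\le s''\},\qquad
X\cdot Y=\{s\mid (s_1,s_2,s_3)\in\mathcal R,\ s_1\in X,\ s_2\in Y,\ s_3\le s\}.$$

Let $\mathcal U$ be the least family containing all sorts, all nonempty $s^+$, and all nonempty $X\cdot Y$ with $X,Y\in\mathcal U$. The letters $X,Y,Z$ range over $\mathcal U$. The product is monotone: if $X\le X'$, $Y\le Y'$ and $X'\cdot Y'\neq\emptyset$, then $X\cdot Y\ne\emptyset$ and $X\cdot Y\le X'\cdot Y'$.

## 4 Encoding CTSs in Dedukti

All indices below are part of the names of the constants. Each rule is included for all indices for which its left-hand side exists.

We begin with types and universes. An element of $\mathsf U_X$ stands for a type that has every sort in $X$.

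$$\begin{array}{ll}
\mathsf{Ty}:\mathtt{TYPE}\qquad \mathsf{Tm}[T:\mathsf{Ty}]:\mathtt{TYPE}\\
\mathsf U_X:\mathsf{Ty}\qquad \mathsf{El}_X[a:\mathsf{Tm}\ \mathsf U_X]:\mathsf{Ty}\\
\mathsf u_s:\mathsf{Tm}\ \mathsf U_{s^+}&(s^+\ne\emptyset)\\
{\uparrow_X^Y}[a:\mathsf{Tm}\ \mathsf U_X]:\mathsf{Tm}\ \mathsf U_Y&(X<Y)\\
\mathsf{Prod}_{X,Y}[a:\mathsf{Tm}\ \mathsf U_X;\ b:\mathsf{Tm}(\mathsf{El}_X\,a)\to\mathsf{Tm}\ \mathsf U_Y]:\mathsf{Tm}\ \mathsf U_{X\cdot Y}&(X\cdot Y\neq\emptyset)
\end{array}$$

We call $\uparrow_X^Y$ a *lift*. Let $\Uparrow_X^Y a$ denote $a$ if $X=Y$, and $\uparrow_X^Y a$ if $X<Y$.

$$\begin{array}{lrcl}
(\text{u})&\mathsf{El}_{s^+}\,\mathsf u_s&\hookrightarrow&\mathsf U_s\\
(\text{el})&\mathsf{El}_Y(\uparrow_X^Y a)&\hookrightarrow&\mathsf{El}_X\,a\\
(\text{ll})&\uparrow_Y^Z(\uparrow_X^Y a)&\hookrightarrow&\uparrow_X^Z a\\
(\text{p1})&\mathsf{Prod}_{Y,Z}\,(\uparrow_X^Y a)\ b&\hookrightarrow&\Uparrow_{X\cdot Z}^{Y\cdot Z}(\mathsf{Prod}_{X,Z}\ a\ b)\\
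(\text{p2})&\mathsf{Prod}_{Z,Y}\ a\ (\lambda x{:}K.\uparrow_X^Y b)&\hookrightarrow&\Uparrow_{Z\cdot X}^{Z\cdot Y}(\mathsf{Prod}_{Z,X}\ a\ (\lambda x{:}K.b))
\end{array}$$

Next come functions. Abstraction and application are annotated by the whole function type. An abstraction also stores a code for its domain.

$$\begin{array}{l}
\mathsf{dom}[T:\mathsf{Ty}]:\mathsf{Ty}\qquad
\mathsf{cod}[T:\mathsf{Ty};\ n:\mathsf{Tm}(\mathsf{dom}\,T)]:\mathsf{Ty}\\
\mathsf{Code}[T:\mathsf{Ty}]:\mathtt{TYPE}\qquad
\mathsf{code}_X[a:\mathsf{Tm}\ \mathsf U_X]:\mathsf{Code}(\mathsf{El}_X\,a)\\
\mathsf{abs}[T:\mathsf{Ty};\ w:\mathsf{Code}(\mathsf{dom}\,T);\ m:\Pi x{:}\mathsf{Tm}(\mathsf{dom}\,T).\,\mathsf{Tm}(\mathsf{cod}\,T\,x)]:\mathsf{Tm}\,T\\
\mathsf{app}[T:\mathsf{Ty};\ f:\mathsf{Tm}\,T;\ n:\mathsf{Tm}(\mathsf{dom}\,T)]:\mathsf{Tm}(\mathsf{cod}\,T\,n)
\end{array}$$

A *product form* is a term $P=\mathsf{El}_{X\cdot Y}(\mathsf{Prod}_{X,Y}\ a\ (\lambda x{:}K.b))$. With $P$ standing for this pattern, we add:

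$$\begin{array}{lrcl}
(\text{dom})&\mathsf{dom}\,P&\hookrightarrow&\mathsf{El}_X\,a\\
(\text{cod})&\mathsf{cod}\,P\,n&\hookrightarrow&\mathsf{El}_Y(b\{n/x\})\\
(\text{code})&\mathsf{code}_Y(\uparrow_X^Y a)&\hookrightarrow&\mathsf{code}_X\,a\\
(\text{beta})&\mathsf{app}\ T\ (\mathsf{abs}\ T'\ w\ (\lambda x{:}K.m))\ n&\hookrightarrow&m\{n/x\}
\end{array}$$

This part suffices for PTSs. For covariance, we must check that two types are $\Pi\Delta.s$ and $\Pi\Delta.s'$ with the same $\Delta$. We declare

$$\mathsf{Tel}:\mathtt{TYPE}\qquad\mathsf{nil}:\mathsf{Tel}\qquad
\mathsf{cons}[T:\mathsf{Ty};\ D:\mathsf{Tm}\,T\to\mathsf{Tel}]:\mathsf{Tel}\qquad
\mathsf{end}_s[T:\mathsf{Ty}]:\mathsf{Tel}$$

with the rule (end) $\mathsf{end}_s\,\mathsf U_s\hookrightarrow\mathsf{nil}$, and we use the abbreviations

$$\mathrm{tel}^0_s\,T=\mathsf{end}_s\,T,\qquad
\mathrm{tel}^{k+1}_s\,T=\mathsf{cons}\ (\mathsf{dom}\,T)\ (\lambda x{:}\mathsf{Tm}(\mathsf{dom}\,T).\ \mathrm{tel}^k_s(\mathsf{cod}\,T\,x)).$$

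For $k\ge1$ and sorts $s<s'$, we declare

$$\begin{array}{l}
\mathsf{Fam}^k_s[D:\mathsf{Tel}]:\mathtt{TYPE}\\
\mathsf{from}^k_s[S:\mathsf{Ty};\ t:\mathsf{Tm}\,S]:\mathsf{Fam}^k_s(\mathrm{tel}^k_s\,S)\\
\mathsf{into}^k_{s,s'}[T:\mathsf{Ty};\ v:\mathsf{Fam}^k_s(\mathrm{tel}^k_{s'}\,T)]:\mathsf{Tm}\,T.
\end{array}$$

A *cast* is a term $\mathrm{cast}^k_{s,s'}\,S\,T\,t=\mathsf{into}^k_{s,s'}\,T\,(\mathsf{from}^k_s\,S\,t)$ with $k\geq 1$. We also let $\mathrm{cast}^0_{s,s'}\,S\,T\,t$ denote the lift $\uparrow_s^{s'}t$. Lifts and casts together are called *coercions*. The last rules, for $k\ge1$, are:

$$\begin{array}{ll}
(\text{cc})&\mathrm{cast}^k_{s',s''}\,S\,T\,(\mathrm{cast}^k_{s,s'}\,S'\,T'\,t)\ \hookrightarrow\ \mathrm{cast}^k_{s,s''}\,S'\,T\,t\\[2pt]
(\text{ac})&\mathsf{app}\ T'\,(\mathrm{cast}^k_{s,s'}\,S\,T\,f)\ n\ \hookrightarrow\ \mathrm{cast}^{k-1}_{s,s'}\,(\mathsf{cod}\,S\,n)\,(\mathsf{cod}\,T\,n)\,(\mathsf{app}\ S\,f\,n)\\[2pt]
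(\text{ca})&\mathrm{cast}^k_{s,s'}\,S\,T\,(\mathsf{abs}\ S'\,w\,(\lambda x{:}K.m))\\
&\qquad\hookrightarrow\ \mathsf{abs}\ T\,w\,(\lambda x{:}K.\ \mathrm{cast}^{k-1}_{s,s'}\,(\mathsf{cod}\,S\,x)\,(\mathsf{cod}\,T\,x)\,m)
\end{array}$$

All rules are left-linear, and none is type-level.

**Example 4.** Take the PTS with axioms $(*,\Box_1)$, $(*,\Box_2)$ and rules $(\Box_1,\Box_1,\Box_1)$, $(\Box_2,\Box_2,\Box_1)$. Let $X=*^+=\{\Box_1,\Box_2\}$. The judgment $\vdash *\to *:\Box_1$ can be derived with either rule. Omitting binder annotations, the two translations are
$$\mathsf{Prod}_{\Box_i,\Box_i}\,(\uparrow_X^{\Box_i}\mathsf u_*)\,(\lambda x.\uparrow_X^{\Box_i}\mathsf u_*)\qquad(i=1,2).$$
Both reduce to the well-typed term $\mathsf{Prod}_{X,X}\ \mathsf u_*\ (\lambda x.\mathsf u_*)$.

## 5 Confluence and subject reduction

### 5.1 Confluence

The system does not terminate on untyped terms, and closing the overlap of (ac) with (ca) requires (beta). We therefore pass through a terminating variant.

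Add a unary symbol $\langle-\rangle$, called a *box*. Let $\rightsquigarrow$ be obtained from $\hookrightarrow$ by two changes:

- in $\beta$, (beta) and (cod), substitute $\langle n\rangle$ instead of $n$;
- in (ac), use the annotations $\mathsf{cod}\,S\,\langle n\rangle$ and $\mathsf{cod}\,T\,\langle n\rangle$.

Reduction is allowed inside boxes. No left-hand side mentions a box.

**Lemma 5.** *The relation $\rightsquigarrow$ terminates.*

*Proof.* Let $\mathrm{sk}(t)$ be the first-order term obtained from $t$ by replacing variables and outermost boxes by a constant $\star$, and by forgetting binder names and indices. Then $\mathrm{sk}(m\{\langle n\rangle/x\})=\mathrm{sk}(m)$. Order these terms by the lexicographic path order [BN98], comparing arguments from right to left, with precedence
$$\mathsf{app},\mathsf{Prod}\ >\ \mathsf{into}\ >\ \mathsf{from}\ >\ \mathsf{El},\mathsf{end}\ >\ \text{all other symbols}.$$

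Every step outside boxes decreases $\mathrm{sk}$:

- For $\beta$, (beta), (el), (ll), (code), (dom), (cod) and (cc), the right side is properly embedded in the left side.
- Rules (u) and (end) decrease by precedence.
- In (p1), (p2) and (ac), the head symbol recurs with lexicographically smaller arguments, and the other new symbols have lower precedence.
- The same holds for (ca), because $\mathsf{from}(S,\mathsf{abs}(S',w,\lambda(K,m)))>\mathsf{from}(\mathsf{cod}(S,\star),m)$.

Next, if $p$ and $n$ terminate, so does $p\{\langle n\rangle/x\}$. Indeed, by left-linearity, each step in a reduction of this term either occurs inside a copy of a reduct of $n$, or mirrors a step in a reduction of $p$. There are finitely many steps of the second kind, and every run of steps of the first kind is finite.

We now show, by induction on $\mathrm{sk}(t)$, that $t$ terminates whenever the contents of its outermost boxes do. Steps inside boxes preserve this hypothesis and the skeleton, and cannot continue forever. So an infinite reduction would reach a first step $t_1\rightsquigarrow t_2$ outside boxes.

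Each outermost box of $t_2$ contains a term $p$, $n$ or $p\{\langle n\rangle/x\}$. Here $p$ is the content of an outermost box of $t_1$, and $n$ is a proper subterm of $t_1$ not lying inside a box. The induction hypothesis applies to $n$, so all these contents terminate. It then applies to $t_2$, a contradiction.

The lemma follows by structural induction on terms. ∎

**Lemma 6.** *The relation $\rightsquigarrow$ is locally confluent.*

*Proof.* By the critical pair lemma for pattern rewrite systems [MN98], it suffices to join the critical pairs. They are the following.

1. *(ll) inside (el), (code), (ll), (p1) or (p2).* Both sides reduce to the result of applying the outer rule to the merged lift.
2. *(p1) with (p2).* From $\mathsf{Prod}_{X',Y'}(\uparrow_X^{X'}a)(\lambda x{:}K.\uparrow_Y^{Y'}b)$, both sides reach $\Uparrow_{X\cdot Y}^{X'\cdot Y'}(\mathsf{Prod}_{X,Y}\,a\,(\lambda x{:}K.b))$.
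3. *(p1) or (p2) inside (dom) or (cod).* Rule (el) absorbs the lift on either side. Both sides reach $\mathsf{El}\ a$, respectively $\mathsf{El}\,(b\{\langle n\rangle/x\})$, at the index of the unlifted code.
4. *(cc) inside (cc).* Both sides reach a single cast with the innermost source and the outermost target.
5. *(cc) inside (ac).* From $\mathsf{app}\ T_0\,(\mathrm{cast}^k\,S\,T\,(\mathrm{cast}^k\,S'\,T'\,f))\,n$, both sides reach
$$\mathrm{cast}^{k-1}\,(\mathsf{cod}\,S'\langle n\rangle)\,(\mathsf{cod}\,T\langle n\rangle)\,(\mathsf{app}\ S'\,f\,n).$$
6. *(ca) inside (cc).* From $\mathrm{cast}^k\,S\,T\,(\mathrm{cast}^k\,S'\,T'\,(\mathsf{abs}\ T_0\,w\,(\lambda x{:}K.m)))$, both sides reach
$$\mathsf{abs}\ T\,w\,(\lambda x{:}K.\ \mathrm{cast}^{k-1}\,(\mathsf{cod}\,S'x)\,(\mathsf{cod}\,T\,x)\,m).$$
7. *(ca) inside (ac).* From $\mathsf{app}\ T_0\,(\mathrm{cast}^k\,S\,T\,(\mathsf{abs}\ S'\,w\,(\lambda x{:}K.m)))\,n$, one further (beta) step on each side gives
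$$\mathrm{cast}^{k-1}\,(\mathsf{cod}\,S\langle n\rangle)\,(\mathsf{cod}\,T\langle n\rangle)\,(m\{\langle n\rangle/x\}).$$

In cases 5 and 6, the final merge uses (ll) if $k=1$ and (cc) otherwise. ∎

**Theorem 7 (Confluence).** *The relation $\hookrightarrow$ is confluent on all terms.*

*Proof.* By Newman's lemma, $\rightsquigarrow$ is confluent. Let $e$ remove all box symbols, keeping their contents. For box-free $t$, write $t\Rightarrow e(p)$ whenever $t\rightsquigarrow^*p$. Then ${\hookrightarrow}\subseteq{\Rightarrow}\subseteq{\hookrightarrow^*}$.

Removing box symbols never destroys a redex. A reduction $p\rightsquigarrow^*q$ can therefore be replayed from $e(p)$, and it ends in $q$ with some box symbols removed. Hence $e(p)\Rightarrow e(q)$. Confluence of $\rightsquigarrow$ now gives the diamond property for $\Rightarrow$. ∎

Proposition 1 and Theorem 2 thus apply. Moreover, constants that head no rule, such as $\mathsf{Tm}$, $\mathsf{Code}$, $\mathsf{Fam}^k_s$ and $\mathsf{cons}$, are injective and pairwise distinct up to conversion.

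### 5.2 Subject reduction

We call $T$ a *universe* if it is convertible to some $\mathsf U_X$, and a *product* if it is convertible to a product form. It is *proper* if it is convertible to some $\mathsf U_X$ or $\mathsf{El}_X\,a$. For sorts $s<s'$, put
$$S\prec^k_{s,s'}T\quad\text{iff}\quad \mathrm{tel}^k_s\,S\equiv\mathrm{tel}^k_{s'}\,T.$$
This relation is stable under conversion and substitution.

We say that $T$ has *profile* $(0,s)$ if $T\equiv\mathsf U_s$. It has profile $(k+1,s)$ if it is a product and $\mathsf{cod}\,T\,x$ has profile $(k,s)$ for fresh $x$.

**Lemma 8.**

1. *A product reduces to a product form and is not a universe. Hence a term has at most one profile.*
2. *$T$ is a product iff $\mathsf{dom}\,T$ is proper, iff $\mathsf{cod}\,T\,n$ is proper.*
3. *$S\prec^0_{s,s'}T$ iff $S\equiv\mathsf U_s$ and $T\equiv\mathsf U_{s'}$.*
4. *$S\prec^{k+1}_{s,s'}T$ iff $\mathsf{dom}\,S\equiv\mathsf{dom}\,T$ and $\mathsf{cod}\,S\,x\prec^k_{s,s'}\mathsf{cod}\,T\,x$ for fresh $x$.*
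5. *If $S\prec^k_{s,s'}T$, then $S$ and $T$ have profiles $(k,s)$ and $(k,s')$.*

*Proof.* We use confluence throughout.

1. A reduct of a product form is $\mathsf{El}(\uparrow\cdots\uparrow(\mathsf{Prod}\ a\ (\lambda x{:}K.b)))$, with matching indices. Rule (el) removes the lifts.
2. Reducts of terms headed by $\mathsf U$ or $\mathsf{El}$ are again headed by $\mathsf U$ or $\mathsf{El}$. To reach such a term, (dom) or (cod) must fire at the root. The converse is immediate.
3. Since $s\ne s'$, a common reduct must be $\mathsf{nil}$.
4. Use the injectivity of $\mathsf{cons}$ and of $\lambda$.
5. Use induction on $k$ and parts 2–4. ∎

Suppose $S,T:\mathsf{Ty}$, $t:\mathsf{Tm}\,S$ and $S\prec^k_{s,s'}T$. Then $\mathrm{cast}^k_{s,s'}\,S\,T\,t:\mathsf{Tm}\,T$, for every $k\geq0$. For $k\ge1$, inversion shows that these premises are also necessary.

**Theorem 9 (Subject reduction).** *The relation $\hookrightarrow$ preserves typing.*

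*Proof.* We apply inversion to a well-typed left-hand side. Rules (u), (el), (ll), (dom) and (end) are immediate. Rules (code), (p1) and (p2) follow from $\mathsf{El}_Y(\uparrow_X^Ya)\equiv\mathsf{El}_X\,a$ and the monotonicity of $X\cdot Y$.

**Case (cod).** We have $K\equiv\mathsf{Tm}(\mathsf{El}_X\,a)\equiv\mathsf{Tm}(\mathsf{dom}\,P)$, so $n:K$. Substitution concludes.

**Case (beta).** We have $T\equiv T'$, $n:K$, and $m:\mathsf{Tm}(\mathsf{cod}\,T'x)$ under $x:K$. Substitution concludes.

**Case (cc).** We have $T'\equiv S$, so $\mathrm{tel}^k_s\,S'\equiv\mathrm{tel}^k_{s'}\,T'\equiv\mathrm{tel}^k_{s'}\,S\equiv\mathrm{tel}^k_{s''}\,T$.

**Case (ac).** We have $T'\equiv T$ and $S\prec^k_{s,s'}T$. By Lemma 8(4), $\mathsf{app}\ S\,f\,n$ is well typed and $\mathsf{cod}\,S\,n\prec^{k-1}_{s,s'}\mathsf{cod}\,T\,n$. So the right side has type $\mathsf{Tm}(\mathsf{cod}\,T\,n)$.

**Case (ca).** We have $S'\equiv S$ and $S\prec^k_{s,s'}T$. By Lemma 8(4), $w:\mathsf{Code}(\mathsf{dom}\,T)$, $K\equiv\mathsf{Tm}(\mathsf{dom}\,T)$, and the new body has type $\mathsf{Tm}(\mathsf{cod}\,T\,x)$. ∎

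In particular, convertible well-typed terms have convertible types.

## 6 The inverse translation and coherence

### 6.1 The inverse translation

**Definition 10.** The *invertible forms* and their *erasures* are generated by the clauses below. The terms $a,b,f,m,n,t$ are invertible forms, and the *annotations* $K,S,T$ are arbitrary terms.

$$\begin{array}{ll}
|x|=x&|\mathsf{Prod}_{X,Y}\ a\ (\lambda x{:}K.b)|=\Pi x{:}|a|.|b|\\
|\mathsf u_s|=s&|\mathsf{abs}\ T\ (\mathsf{code}_X\,a)\ (\lambda x{:}K.m)|=\lambda x{:}|a|.|m|\\
|{\uparrow_X^Y}t|=|t|&|\mathsf{app}\ T\ f\ n|=|f|\,|n|\\
|\mathrm{cast}^k_{s,s'}\,S\,T\,t|=|t|
\end{array}$$

The *invertible types* are $\mathsf U_s$ for a sort $s$, and $\mathsf{El}_X\,a$ for an invertible form $a$. Their erasures are $s$ and $|a|$.

An invertible form is *canonical* if, in each node $\mathsf{abs}\ T\ (\mathsf{code}_X\,a)\,(\ldots)$ outside annotations, $T$ is a product form built with $\mathsf{Prod}_{X,Y}$ for the same $X$ and some $Y$.

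Invertible forms are closed under substitution of invertible forms, and likewise for canonical forms. By induction, $|t\{n/x\}|=|t|\{|n|/x\}$.

**Lemma 11 (Reflection of computation).** *If $t$ is an invertible form or type and $t\hookrightarrow t'$, then so is $t'$, and either $|t|=|t'|$ or $|t|\to_\beta|t'|$. Hence convertible invertible forms, or types, have $\beta$-convertible erasures.*

*Proof.* A step in an annotation preserves the erasure, and every framework $\beta$ step is of this kind. Outside annotations, (beta) erases to one $\beta$ step. The other applicable rules are (u), (el), (ll), (p1), (p2), (code), (cc), (ac) and (ca). Each preserves the grammar and the erasure. The last assertion follows by confluence. ∎

**Lemma 12 (Preservation of computation).** *Let $t$ be a well-typed invertible form with $|t|\to_\beta N$. Then $t\hookrightarrow^+t'$ for an invertible $t'$ with $|t'|=N$, and $t'$ is canonical if $t$ is.*

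*Proof.* The redex is the erasure of a node $\mathsf{app}\ T\,f\,n$, where $f$ is a stack of coercions applied to some $\mathsf{abs}\ T'(\mathsf{code}_X\,a)(\ldots)$. Typing gives $\mathsf{dom}\,T'\equiv\mathsf{El}_X\,a$, so $T'$ is a product. Lifts apply only at universes, and casts return products. Hence the stack consists of casts.

Move these casts out by (ac), then apply (beta). These steps preserve canonical forms. ∎

Write $T\rhd A$ if $T$ is convertible to an invertible type whose erasure is $\beta$-convertible to $A$.

**Lemma 13.**

1. *If $T\rhd A$ and $T\rhd A'$, then $A=_\beta A'$. If $\mathsf U_X\rhd A$, then $X$ is a sort and $A=_\beta X$.*
2. *If $T$ is a product and $T\rhd A$, then $A=_\beta\Pi x{:}A_1.A_2$, where $\mathsf{dom}\,T\rhd A_1$ and $\mathsf{cod}\,T\,n\rhd A_2\{|n|/x\}$ for all invertible $n$. If $\Gamma\vdash A\ type$, we may choose $\Pi x{:}A_1.A_2$ to have a sort in $\Gamma$.*
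3. *If $S\prec^k_{s,s'}T$, $S\rhd A$ and $T\rhd B$, then $A\preceq B$.*

*Proof.* Part 1 follows from Lemma 11 and the fact that $\mathsf U_X$ is normal.

For part 2, the invertible type convertible to $T$ reduces to a product form by Lemma 8. This form is invertible by Lemma 11, and we apply (dom) and (cod) to it. If $\Gamma\vdash A\ type$, replace the resulting $\Pi x{:}A_1.A_2$ by a common reduct with $A$ and use Proposition 3.

For part 3, induction on $k$ with Lemma 8 and parts 1–2 gives a telescope $\Delta$ such that $A=_\beta\Pi\Delta.s$ and $B=_\beta\Pi\Delta.s'$. ∎

### 6.2 Coherence

In this subsection, the terms being compared are well typed in a common context, with types of the form $\mathsf{Tm}\,T$. Write $c\sqsubseteq t$ if $t$ is convertible to $c$ or to a well-typed coercion of $c$.

This relation is transitive. Indeed, by Lemma 8, two successive well-typed coercions are both lifts or both casts, with matching indices. They merge by (ll) or (cc).

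**Definition 14.** The relation $\sim$ is generated by two clauses.

- **(i)** If $c\sqsubseteq t_1$ and $c\sqsubseteq t_2$, then $t_1\sim t_2$.
- **(ii)** Suppose that each $t_i$ is convertible to a well-typed term $\mathsf{abs}\ T_i\ w\ (\lambda x{:}K.m_i)$, with $T_i$ a product. If $m_1\sim m_2$ under $x:K$, then $t_1\sim t_2$.

The relation is symmetric and invariant under conversion of well-typed terms. By induction, it is stable under well-typed substitution.

If $a_1\sim a_2$ and $a_i:\mathsf{Tm}\ \mathsf U_{X_i}$, then only clause (i) can apply. So there are $X$ and $a:\mathsf{Tm}\ \mathsf U_X$ with
$$a_i\equiv{\Uparrow_X^{X_i}}a,\qquad\mathsf{El}_{X_i}\,a_i\equiv\mathsf{El}_X\,a,\qquad\mathsf{code}_{X_i}\,a_i\equiv\mathsf{code}_X\,a.\tag{$*$}$$

**Lemma 15.** *Let $t_1\sim t_2$, with $t_i:\mathsf{Tm}\,T_i$.*

1. *If $t_1\sqsubseteq t_1'$, then $t_1'\sim t_2$.*
2. *If $T_1\equiv T_2$, then $t_1\equiv t_2$.*
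3. *If $T_1$ and $T_2$ are products, then $\mathsf{dom}\,T_1\equiv\mathsf{dom}\,T_2$, and $\mathsf{app}\ T_1\,t_1\,n\sim\mathsf{app}\ T_2\,t_2\,n$ for every $n:\mathsf{Tm}(\mathsf{dom}\,T_1)$.*

*Proof.* Parts 1 and 2 are by induction on $\sim$, and part 3 is by cases.

1. In case (i), use the transitivity of $\sqsubseteq$. In case (ii), $T_1$ is a product, so $t_1'$ is convertible to $t_1$ or to a cast of it. In the latter situation, (ca) gives $t_1'\equiv\mathsf{abs}\ T\,w\,(\lambda x{:}K.m_1')$. This term is well typed by Theorem 9, $T$ is a product, and $m_1\sqsubseteq m_1'$. The induction hypothesis gives $m_1'\sim m_2$, and (ii) applies.

2. In case (i), let $c:\mathsf{Tm}\,S$. A coercion always changes the conversion class of the type, since it changes the universe or the profile. So if $S\equiv T_1$, then $t_1\equiv c\equiv t_2$. Otherwise both $t_i$ are convertible to coercions of $c$. By Lemma 8, the types $S$ and $T_1$ determine the kind and indices of these coercions. Their annotations are convertible, so $t_1\equiv t_2$.

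   In case (ii), the bodies have the convertible types $\mathsf{Tm}(\mathsf{cod}\,T_i\,x)$, and the induction hypothesis applies.

3. In case (i), let $c:\mathsf{Tm}\,S$. Each $t_i$ is convertible to $c$ or to a cast of $c$. Lemma 8(4) gives $\mathsf{dom}\,T_i\equiv\mathsf{dom}\,S$, and (ac) gives $\mathsf{app}\ S\,c\,n\sqsubseteq\mathsf{app}\ T_i\,t_i\,n$.

   In case (ii), we have $\mathsf{Tm}(\mathsf{dom}\,T_i)\equiv K$ and $\mathsf{app}\ T_i\,t_i\,n\equiv m_i\{n/x\}$. Stability under substitution concludes. ∎

A well-formed context is *proper* if each declared type is convertible to $\mathsf{Tm}\,T$ for a proper $T$.

In such a context, every well-typed invertible form has a type $\mathsf{Tm}\,T$ with $T$ proper. This follows by induction from Lemma 8. For an abstraction, use its code, as in Lemma 12. For $\mathsf{app}\ T\,f\,n$, the induction hypothesis on $n$ makes $\mathsf{dom}\,T$ proper, so $T$ is a product and $\mathsf{cod}\,T\,n$ is proper.

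**Theorem 16 (Coherence).** *Let $t_1,t_2$ be invertible forms, well typed in a proper context, with $|t_1|=_\beta|t_2|$. Then $t_1\sim t_2$. If they have the same type, then $t_1\equiv t_2$.*

*Proof.* By Church–Rosser, Lemma 12 and Theorem 9, we may assume $|t_1|=|t_2|$. We use induction on the sum of the sizes of $t_1$ and $t_2$. If either is a coercion, remove it and apply Lemma 15(1). Otherwise both come from the same clause of Definition 10. If they are variables or constants $\mathsf u_s$, they are equal.

**Case $t_i=\mathsf{Prod}_{X_i,Y_i}\,a_i\,(\lambda x{:}K_i.b_i)$.** The induction hypothesis and $(*)$ give $a_i\equiv{\Uparrow_X^{X_i}}a$. Hence $K_1\equiv\mathsf{Tm}(\mathsf{El}_X\,a)\equiv K_2$. The context extended by $x:K_1$ is proper, and in it we similarly obtain $b_i\equiv{\Uparrow_Y^{Y_i}}b$. By monotonicity, $c=\mathsf{Prod}_{X,Y}\,a\,(\lambda x{:}K_1.b)$ exists and is well typed. Rules (p1), (p2) and (ll) give $c\sqsubseteq t_i$.

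**Case $t_i=\mathsf{abs}\ T_i\,(\mathsf{code}_{X_i}a_i)\,(\lambda x{:}K_i.m_i)$.** By the induction hypothesis and $(*)$, the two codes are convertible, and so are the types $K_i\equiv\mathsf{Tm}(\mathsf{El}_{X_i}a_i)$. The induction hypothesis under $x:K_1$ gives $m_1\sim m_2$. Each $T_i$ is a product, so clause (ii) applies.

**Case $t_i=\mathsf{app}\ T_i\,f_i\,n_i$.** Each $T_i$ is a product, and the induction hypothesis gives $f_1\sim f_2$ and $n_1\sim n_2$. By Lemma 15(3), the $n_i$ have convertible types. So $n_1\equiv n_2$ by Lemma 15(2), and Lemma 15(3) concludes.

The final assertion is Lemma 15(2). ∎

For well-typed types, we can now reverse Lemma 13.

**Corollary 17.** *Let $S,T:\mathsf{Ty}$ in a proper context, with $S\rhd A$ and $T\rhd B$.*

1. *If $A=_\beta B$, then $S\equiv T$.*
2. *If $A=_\beta\Pi x{:}A_1.A_2$, then $S$ is a product, $\mathsf{dom}\,S\rhd A_1$, and $\mathsf{cod}\,S\,n\rhd A_2\{|n|/x\}$ for all invertible $n$.*
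3. *If $A=_\beta\Pi\Delta.s$ and $B=_\beta\Pi\Delta.s'$, with $s<s'$ and $\Delta$ of length $k$, then $S\prec^k_{s,s'}T$.*

*Proof.* By confluence, subject reduction and Lemma 11, we may assume that $S$ and $T$ are invertible types.

Suppose that $S=\mathsf{El}_X\,a$ and that $|a|$ reduces to a sort $s$ or to a dependent product. By Lemma 12, $a$ reduces to a stack of coercions on $\mathsf u_s$ or on a $\mathsf{Prod}$ node. Typing forces these coercions to be lifts. So $S$ reduces to $\mathsf U_s$ or to a product form, respectively.

With Lemma 13(2) and Church–Rosser, this proves part 2. It also proves part 1 when one of the types is some $\mathsf U_s$. If both are headed by $\mathsf{El}$, part 1 follows from Theorem 16 and $(*)$.

Part 3 follows by induction on $k$ from parts 1–2 and Lemma 8(3,4), extending the context by $x:\mathsf{Tm}(\mathsf{dom}\,S)$. ∎

## 7 Soundness

We say that $\Theta=(x_i:\mathsf{Tm}\,T_i)_i$ *represents* $\Gamma=(x_i:A_i)_i$ if both are well formed and $T_i\rhd A_i$ for all $i$. Such a $\Theta$ is proper.

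**Theorem 18 (Soundness).** *Let $\Theta$ represent $\Gamma$. If $\Gamma\vdash M:A$, then there are a canonical $t$ and a term $T$ with*
$$\Theta\vdash t:\mathsf{Tm}\,T,\qquad|t|=M,\qquad T\rhd A.$$
*Moreover, $T$ may be replaced by any $T'$ with $\Theta\vdash T':\mathsf{Ty}$ and $T'\rhd A$.*

*Proof.* The last assertion is Corollary 17(1), and we use it freely. We proceed by induction on the derivation, for all $\Theta$.

**Case Var.** Take the variable itself.

**Case Sort.** For $(s,s')\in\mathcal A$, take $\Uparrow_{s^+}^{s'}\mathsf u_s$.

**Case Prod.** The first premise gives $a:\mathsf{Tm}\ \mathsf U_{s_1}$. Put $K=\mathsf{Tm}(\mathsf{El}_{s_1}a)$. The context $\Theta,x:K$ represents $\Gamma,x:A$, so the second premise gives $b:\mathsf{Tm}\ \mathsf U_{s_2}$ in it. Let $p=\mathsf{Prod}_{s_1,s_2}\,a\,(\lambda x{:}K.b)$, and take $\Uparrow_{s_1\cdot s_2}^{s_3}p$.

**Case Abs.** Obtain $a,K,b,p$ as above. The third premise gives $m:\mathsf{Tm}(\mathsf{El}_{s_2}b)$ under $x:K$. Take the canonical form $\mathsf{abs}\ (\mathsf{El}_{s_1\cdot s_2}\,p)\ (\mathsf{code}_{s_1}a)\ (\lambda x{:}K.m)$.

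**Case App.** We obtain $f:\mathsf{Tm}\,S$ with $S\rhd\Pi x{:}A.B$. By Corollary 17(2), $\mathsf{dom}\,S\rhd A$, so the second premise gives $n:\mathsf{Tm}(\mathsf{dom}\,S)$. Take $\mathsf{app}\ S\,f\,n$. The same corollary gives $\mathsf{cod}\,S\,n\rhd B\{N/x\}$.

**Case Sub.** We obtain $t:\mathsf{Tm}\,S$ with $S\rhd A$. If $B$ is a sort, put $T=\mathsf U_B$. Otherwise the premise $\Gamma\vdash B:s$ gives a code $b$, and we put $T=\mathsf{El}_s\,b$. If $A=_\beta B$, keep $t$. Otherwise Corollary 17(3) gives $S\prec^k_{s_0,s_0'}T$ for some $k$ and $s_0<s_0'$, and we take $\mathrm{cast}^k_{s_0,s_0'}\,S\,T\,t$. ∎

The construction in the last case gives, for every $\Gamma\vdash A\ type$, some $T:\mathsf{Ty}$ with $T\rhd A$. By induction on its length, every well-formed $\Gamma$ therefore has a representing context.

## 8 Conservativity and Adequacy

### 8.1 Conservativity

Fix a well-formed $\Gamma$. We say that $M$ *fits* $T$ if one of the following holds:

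- $T\equiv\mathsf U_X$, and $\Gamma\vdash M:s$ for every $s\in X$;
- $T\rhd A$ and $\Gamma\vdash M:A$, for some $A$.

**Lemma 19.** *Suppose that $M$ fits $T$. Then $T$ is proper. If $T\equiv\mathsf U_X$, then $\Gamma\vdash M:s$ for all $s\in X$. If $T\rhd B$ and $\Gamma\vdash B\ type$, then $\Gamma\vdash M:B$.*

*Proof.* Use Lemma 13(1) and Sub. ∎

**Theorem 20 (Conservativity of $\beta$ normal forms).** *Let $\Theta$ represent $\Gamma$.*

1. *If $t$ is $\beta$ normal and $\Theta\vdash t:\mathsf{Tm}\,T$, then $t$ is invertible and some $M=_\beta|t|$ fits $T$. If $t$ is canonical, we can take $M=|t|$.*
2. *If $T$ is a $\beta$ normal product and $\Theta\vdash T:\mathsf{Ty}$, then $T\rhd A$ for some $A$ that has a sort in $\Gamma$.*

*Proof.* No variable of $\Theta$, and no constant applied to its arguments, has a type convertible to a framework product. So a normal term whose type is a framework product is an abstraction. A normal term whose type is headed by $\mathsf{Ty}$, $\mathsf{Tm}$, $\mathsf{Code}$ or $\mathsf{Fam}^k_s$ is a variable or is headed by a constant. Variables occur only at $\mathsf{Tm}$.

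We prove both parts by simultaneous induction on the normal term, for all $\Theta$ and $\Gamma$. We use inversion and Lemma 19 without further mention. We begin with part 1.

**Cases $x$, $\mathsf u_s$ and $\uparrow_X^Ya$.** For $x$, use Var. For $\mathsf u_s$, use Sort and Sub. For the lift, use the induction hypothesis and $Y\subseteq X$.

**Case $\mathsf{Prod}_{X,Y}\,a\,(\lambda x{:}K.b)$.** We obtain $A=_\beta|a|$ having every sort in $X$. Since $X\neq\emptyset$, the context $\Theta,x:\mathsf{Tm}(\mathsf{El}_X\,a)$ represents $\Gamma,x:A$. In it we obtain $B=_\beta|b|$ having every sort in $Y$. By Prod and Sub, $\Pi x{:}A.B$ has every sort in $X\cdot Y$.

**Case $\mathsf{app}\ S\,f\,n$.** We obtain $F$ fitting $S$ and $N$ fitting $\mathsf{dom}\,S$. The latter type is therefore proper, so $S$ is a product. Hence $\Gamma\vdash F:A$ for some $A$ with $S\rhd A$. Choose a well-sorted $\Pi x{:}A_1.A_2$ by Lemma 13(2). Then $F$ has this type and $N:A_1$. So $F\,N:A_2\{N/x\}$, and $F\,N$ fits $\mathsf{cod}\,S\,n$.

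**Case $\mathsf{into}^k_{s,s'}\,T'\,v$.** Necessarily $v=\mathsf{from}^k_s\,S\,t'$, with $S\prec^k_{s,s'}T'$. Both $S$ and $T'$ are products. Part 1 for $t'$ gives $M:A$ with $S\rhd A$. Part 2 for $T'$ gives a well-sorted $B$ with $T'\rhd B$. By Lemma 13(3), $A\preceq B$, so $M:B$ by Sub.

**Case $\mathsf{abs}\ S\,w\,(\lambda x{:}K.m)$.** Necessarily $w=\mathsf{code}_X\,a$, with $\mathsf{El}_X\,a\equiv\mathsf{dom}\,S$. So $S$ is a product. The induction hypothesis shows that $a$ is invertible and gives $A=_\beta|a|$ having every sort in $X$. Put $\Theta'=\Theta,x:\mathsf{Tm}(\mathsf{El}_X\,a)$.

Part 2 for $S$ and Lemma 13(2) give a well-sorted $\Pi x{:}A_1.A_2$ with $S\rhd\Pi x{:}A_1.A_2$ and $A_1=_\beta|a|$. The context $\Theta'$ represents $\Gamma,x:A_1$. The induction hypothesis for $m$ thus gives $M'=_\beta|m|$ of type $A_2$. By Abs, $\lambda x{:}A_1.M'$ fits $S$.

If $t$ is canonical, we need the exact domain $A=|a|$. In this case $S=\mathsf{El}_{X\cdot Y}(\mathsf{Prod}_{X,Y}\,a'\,(\lambda x{:}K'.b))$, and $K'\equiv\mathsf{Tm}(\mathsf{El}_X\,a)$. Regard $\Theta'$ as representing $\Gamma,x:|a|$. The induction hypothesis for the subterm $b$ gives $B=_\beta|b|$ having every sort in $Y$. Since $\mathsf{cod}\,S\,x\equiv\mathsf{El}_Y\,b$, we have $B=_\beta A_2$, and the induction hypothesis for $m$ gives $|m|:B$. As $X\cdot Y\ne\emptyset$, there is a rule $(s_1,s_2,s_3)$ with $s_1\in X$ and $s_2\in Y$. So Abs gives $|t|:\Pi x{:}|a|.B$, and $|t|$ fits $S$.

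In all the other cases, the term constructed is $|t|$ whenever the induction hypotheses return exact erasures. We turn to part 2, where $T=\mathsf U_X$ is excluded by Lemma 8(1).

**Case $\mathsf{El}_X\,a$.** Apply part 1 to $a$, and use $X\ne\emptyset$.

**Cases $\mathsf{dom}\,S$ and $\mathsf{cod}\,S\,n$.** By Lemma 8(2), $S$ is a product. Part 2 for $S$ and Lemma 13(2) give a well-sorted $\Pi x{:}A_1.A_2$. In the first case, take $A_1$. In the second, part 1 for $n$ gives $N=_\beta|n|$ of type $A_1$, and we take $A_2\{N/x\}$. ∎

**Theorem 21 (Conservativity).** *Let $\Theta$ represent $\Gamma$, let $\Gamma\vdash A\ type$, and let $T\rhd A$. Suppose $\Theta\vdash t:\mathsf{Tm}\,T$. If $t$ is canonical, then $\Gamma\vdash|t|:A$. In every case, $t$ is convertible to a canonical form of the same type, so $A$ is inhabited in $\Gamma$.*

*Proof.* By Theorem 2 and subject reduction, $t$ has a $\beta$ normal form $t_0$ of the same type. Theorem 20 and Lemma 19 give $M=_\beta|t_0|$ with $\Gamma\vdash M:A$.

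If $t$ is canonical, the $\beta$ steps occur in annotations and preserve product forms with their indices. So $t_0$ is canonical, and we can take $M=|t_0|=|t|$.

In general, Theorem 18 gives a canonical $t'$ of type $\mathsf{Tm}\,T$ with $|t'|=M$. Theorem 16 gives $t'\equiv t_0\equiv t$. ∎

### 8.2 Adequacy

Let $\Lambda(\Gamma\vdash\_:A)$ be the set of CTS terms of type $A$ in $\Gamma$. Let $\Lambda(\Theta\vdash\_:\mathsf{Tm}\,T)$ be the analogous set of Dedukti terms, and $\Lambda_{can}(\Theta\vdash\_:\mathsf{Tm}\,T)$ its subset of canonical forms. Following the comparison of annotated and ordinary terms in [Fel22], write $t\equiv_It'$ if $t\equiv t'$ and $|t|=|t'|$.

**Theorem 22 (Computational adequacy).** *For every specification $(\mathcal S,\le,\mathcal A,\mathcal R)$, the theory of Section 4 is confluent and satisfies subject reduction. If $\Gamma\vdash A\ type$, then there are $\Theta$ representing $\Gamma$ and $T$ with $\Theta\vdash T:\mathsf{Ty}$ and $T\rhd A$. For any such $\Theta$ and $T$, the following hold.*

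1. *Erasure induces a bijection*
$$\Lambda_{can}(\Theta\vdash\_:\mathsf{Tm}\,T)/{\equiv_I}\ \simeq\ \Lambda(\Gamma\vdash\_:A).$$
2. *Every Dedukti term of type $\mathsf{Tm}\,T$ in $\Theta$ is convertible to a canonical one. Two such canonical forms are convertible iff their erasures are. Hence there is also a bijection*
$$\Lambda(\Theta\vdash\_:\mathsf{Tm}\,T)/{\equiv}\ \simeq\ \Lambda(\Gamma\vdash\_:A)/{=_\beta}.$$
3. *The correspondence is compositional: canonical forms are closed under substitution, and $|t\{n/x\}|=|t|\{|n|/x\}$.*
4. *It is computational: for a well-typed canonical $t$, we have $|t|\to_\beta^*N$ iff $t\hookrightarrow^*t'$ for some canonical $t'$ with $|t'|=N$. Each source step is simulated by at least one step.*

*Proof.* Confluence and subject reduction are Theorems 7 and 9, and the existence of $\Theta$ and $T$ was shown in Section 7.

In part 1, the map is well defined by Theorem 21, surjective by Theorem 18 and injective by Theorem 16. Part 2 follows from Theorems 21 and 16 and Lemma 11. Part 3 was observed after Definition 10. Part 4 follows from Lemmas 11 and 12. ∎

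A specification is *full* if every pair of sorts begins some rule of $\mathcal R$, as in the hierarchy of Coq.

**Corollary 23.** *For functional PTSs and for full CTSs, Theorem 22(1) also holds with all $\beta$ normal terms of type $\mathsf{Tm}\,T$ in place of the canonical forms.*

*Proof.* In Theorem 20, only the abstraction case departs from the exact erasure, by using the domain $A_1$ instead of the convertible, well-sorted $A$. In a functional PTS, $A$ and $A_1$ have the same sort. In a full CTS, any sort of $A$ admits the required product rule. So in both cases, conversion in contexts lets us keep $A$, and $M=|t|$ for every normal $t$.

Injectivity is Theorem 16. Surjectivity follows by $\beta$-normalizing the canonical form given by Theorem 18. ∎

For a functional PTS we have $\mathcal U=\mathcal S$, and there are no coercions. Corollary 23 then gives, for our signature, the correspondence with ordinary PTS terms that [Fel22] obtains by composing its adequacy theorem with its equivalence between explicitly typed and ordinary PTSs.

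## 9 Conclusion

Computational adequacy in Dedukti does not depend on uniqueness of types in the encoded system. It holds for all PTSs and for all CTSs over a partial order, together with confluence, subject reduction and unrestricted conservativity.

The theory is finite for a PTS with finitely many sorts, functional or not. It is an infinite schema when there are infinitely many sorts, as is the main encoding of [Fel22]. It is also infinite when the order is nontrivial, because casts are indexed by a length. Each derivation uses only a finite fragment, and conservativity passes to fragments because their judgments hold in the whole theory.

We have not given a single finite presentation of the cumulative theory, and we make no claim about the termination of its rewrite rules. Cyclic cumulativity relations and contravariant subtyping also remain outside the theorem.
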